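\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Tits}{\mathbb{T}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\title{Tropical Dynamics of Markov-type Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the action of the tropicalized Vieta involutions on the whole skeleton of a Markov-type hypersurface in $n\geq3$ variables. The skeleton retracts onto a polyhedral core, and the action on each fiber is induced from one of finitely many universal actions. Each dimension has only finitely many topological conjugacy classes.

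When the lower-order terms are linear, as for Markov surfaces and Markov--Hurwitz varieties, we classify the actions. Up to automorphisms of the group, there are two for $n=3$ and exactly $2^{n-1}+1$ for $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\val)$ be an algebraically closed field with a nontrivial real valuation, let $n\geq3$, and write $[n]=\{1,\ldots,n\}$. A \emph{Markov-type hypersurface} is given by
\begin{equation}\label{eqn:hypersurface}
X_1^2+\cdots+X_n^2+X_1\cdots X_n=\sum_{I\subsetneq[n]}A_I\prod_{k\in I}X_k,\qquad A_I\in K.
\end{equation}
Up to rescaling the variables, this is the general equation that is monic quadratic in each variable and involves $X_1\cdots X_n$. Markov surfaces and Markov--Hurwitz varieties belong to this family. The $i$-th \emph{Vieta involution} exchanges the two roots of \eqref{eqn:hypersurface} in $X_i$.

We tropicalize with $y_k=-\val(X_k)$ and $\alpha_I=-\val(A_I)$, and write $y_I=\sum_{k\in I}y_k$ and $\sigma=y_{[n]}$. Following Jang \cite{Jan23}, whose coordinates are the negatives of ours, define the \emph{skeleton}
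\[Sk(\alpha)=\bigl\{y\in\R^n:\sigma(y)=\max\{2y_k\ (k\in[n]),\ \alpha_I+y_I\ (I\subsetneq[n])\}\bigr\}.\]
The \emph{tropical Vieta involution} $s_i$ replaces $y_i$ by $M_i(y)-y_i$, where
\[M_i(y)=\max\{2y_k\ (k\neq i),\ \alpha_I+y_I\ (I\not\ni i)\}.\]
These maps define an action of $\Gamma=\langle s_1,\ldots,s_n\mid s_i^2=1\rangle$ on $Sk(\alpha)$. We allow arbitrary $\alpha_I\in[-\infty,\infty)$. Two actions are \emph{conjugate} if they are $\Gamma$-equivariantly homeomorphic.

Call $\alpha$ \emph{linear} if $\alpha_I=-\infty$ whenever $|I|\geq2$, and abbreviate $\alpha_{\{k\}}$ to $\alpha_k$. A linear parameter is \emph{holomorphic} if all $\alpha_I\leq0$, and \emph{meromorphic} otherwise.

The main theorem of \cite{Jan23} concerns linear parameters with $n=3$. In the holomorphic case it identifies the action with the linear action of the level two subgroup of $\mathrm{PGL}_2(\Z)$ on $\R^2/\{\pm1\}$; see \cite{SV20} for an earlier related result. In the meromorphic case it finds a dense open subset that is conjugate to $\Hh^2$ with the reflection group of an ideal triangle. Liu \cite{Liu26} has applied this to the complement of the Markov cubic, and extended the comparison to the cusps of $\Hh^2$ by a continuous bijection.

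These results do not say which meromorphic parameters give conjugate actions on the whole skeleton. Nor do they treat $n\geq4$, an extension that is proposed in \cite{Jan23} for Markov--Hurwitz varieties. We address both questions.

\subsection{Main Results}

For $J\subset[n]$, let $\Gamma_J=\langle s_j:j\in J\rangle$ and let $\R^J\subset\R^n$ be the coordinate subspace. If $|J|\geq2$, the \emph{homogeneous action} of $\Gamma_J$ on $\R^J$ is defined by letting $s_j*g$ be $g$ with $g_j$ replaced by $2\max_{k\in J\setminus\{j\}}g_k-g_j$. The \emph{gasket cone} is the invariant closed cone
\[G_J=\Bigl\{g\in\R^J:\sigma(g)=2\max_{j\in J}g_j,\ \ \gamma*g\geq0\text{ for all }\gamma\in\Gamma_J\Bigr\}.\]
Inequalities between vectors are coordinatewise. For $|J|\leq1$ put $G_J=\{0\}$. The cone $G_J$ is a ray with trivial action if $|J|=2$, and it is Jang's linear model $\R^2/\{\pm1\}$ if $|J|=3$. If $|J|\geq4$, it is a union of $|J|$ cones over the Rauzy gasket on $|J|-1$ letters \cite{AS13}. For a $\Gamma_J$-space $Y$, we denote the induced $\Gamma$-space by $\Gamma\times_{\Gamma_J}Y$.

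Our first result has no hypothesis on the dimension or on the parameters.

\begin{theoremA}\label{thm:A}
There is a closed polyhedral set $\core\subset Sk(\alpha)$ and a continuous $\Gamma$-invariant retraction $\rho\colon Sk(\alpha)\to\core$, through which every continuous invariant map to a Hausdorff space factors. Moreover, the following hold.
\begin{enumerate}[(a)]
\item \emph{(Theorem~\ref{thm:fibers})} The stabilizer of $q\in\core$ is $\Gamma_J$ for some $J=J(q)$, and $(\gamma,g)\mapsto\gamma(q+g)$ induces a conjugacy $\Gamma\times_{\Gamma_J}G_J\to\rho^{-1}(q)$.
\item \emph{(Theorem~\ref{thm:decomposition})} There are disjoint invariant open sets $\Omega,\Lambda\subset Sk(\alpha)$ whose union is dense and has full Lebesgue measure. The set $\Omega$ consists of the points $y$ with $\gamma y\to\infty$ as $\gamma\to\infty$, and the action on it is properly discontinuous. The set $\Lambda$ is conjugate to
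\[\bigsqcup_{|J|=3}\Gamma\times_{\Gamma_J}\bigl(E_J\times\R^2/\{\pm1\}\bigr),\]
where $E_J$ is an open subset of $\R^{n-3}$, possibly empty, with trivial action.
\item \emph{(Theorem~\ref{thm:finite})} For fixed $n$, the actions on the skeletons $Sk(\alpha)$ fall into finitely many conjugacy classes.
\end{enumerate}
\end{theoremA}

The link between Markov--Hurwitz equations and Rauzy gaskets is known from the counting of integer points \cite{Bar98,GMR19}; see also \cite{CJW26}. The homogeneous descent used below is the fully subtractive algorithm of \cite{MN89,KM95}. Over the complex numbers, domains of discontinuity for the Markov--Hurwitz equation were constructed in \cite{HTZ18}.

\subsubsection{Models for Linear Parameters}
Let $s_i$ act linearly on a space with coordinates $z_1,\ldots,z_n$ by $z_i\mapsto-z_i$ and $z_j\mapsto z_j+2z_i$ for $j\neq i$. The union of the translates of the orthant $\{z\geq0\}$ is the Tits cone of $\Gamma$. Let $\Tits_n$ be the projectivization of its interior. For $n=3$ this is the Klein model of $\Hh^2$.

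We also define a surface $\widehat\Hh\supset\Hh^2$. In the upper half-plane, the map
\[w\mapsto\pm(u,v)=\pm(\Re w,1)/(\Im w)^2\]
identifies the horoball $\{\Im w>1\}$ with $\{0<|v|<1\}/\{\pm1\}$, and the stabilizer of $\infty$ in $\mathrm{PGL}_2(\Z)$ acts linearly in this chart. Adjoin the ray $\{v=0\}/\{\pm1\}$, and transport this construction to all rational cusps by $\mathrm{PGL}_2(\Z)$. The result is $\widehat\Hh$. For $n=3$, the group $\Gamma$ acts on it through the reflections in the sides of the ideal triangle with vertices $0,1,\infty$.

\begin{theoremA}[see Theorem~\ref{thm:models}]\label{thm:B}
Let $\alpha$ be linear.
\begin{enumerate}[(a)]
\item The set $\Omega$ is nonempty if and only if $\alpha$ is meromorphic. In that case it is conjugate to $\Tits_n$.
\item If $n\geq4$, then every $E_J$ is homeomorphic to $\R^{n-3}$. In particular, $\Omega$ is never dense.
\item If $n=3$ and $\alpha$ is meromorphic, then the whole skeleton is conjugate to $\widehat\Hh$.
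\end{enumerate}
\end{theoremA}

Thus the reflection model and the linear model, which exclude each other on surfaces, occur together in higher dimensions.

\subsubsection{Classification}
The models of $\Omega$ and $\Lambda$ in Theorem~\ref{thm:B} are the same for all meromorphic parameters. For $n\geq4$, however, the way they fit together depends on $\alpha$. Put
\begin{equation}\label{eqn:delta}
\delta=\min_{Sk(\alpha)}\sigma=\max\Bigl\{\alpha_\varnothing,\ \max_{I\subset[n]}\frac{2\sum_{k\in I}\alpha_k}{n-2+|I|}\Bigr\}.
\end{equation}
Call an index $j$ \emph{active} if $2\alpha_j>\delta$ and $\alpha_j\geq\alpha_k$ for at least two indices $k\neq j$. The \emph{type} of a meromorphic parameter is its set of active indices, weakly ordered by the numbers $\alpha_j$.

\begin{theoremA}[see Theorem~\ref{thm:classification}]\label{thm:C}
Among linear parameters, the holomorphic ones form one conjugacy class. If $n=3$, the meromorphic ones form a second class. If $n\geq4$, two meromorphic parameters give conjugate actions if and only if they have the same type, and there are exactly $2^{n-1}+1$ classes in all, up to automorphisms of $\Gamma$.
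\end{theoremA}

For Markov--Hurwitz varieties no index is active, so they give exactly two classes in each dimension. For nonlinear parameters we prove finiteness but do not list the classes.

\subsection{Outline of the Proof in an Example}
Take $n=4$ and the equation $\sum X_k^2+X_1X_2X_3X_4=D$, with $\delta=-\val(D)>0$. In the coordinates $z_k=\sigma-2y_k$, the skeleton is the boundary of the truncated orthant $\{z\geq0,\ \sum z_k\geq2\delta\}$. The set $\core$ is the tetrahedron created by the truncation, together with the four unbounded edges.

The tetrahedron without its edges is a fundamental chamber for $\Omega$. The region $y_4<-\delta/2$ is a one-parameter family of holomorphic skeletons of Markov surfaces, and $\rho$ collapses it onto an unbounded edge. The four regions of this kind generate $\Lambda$.

To define $\rho$, we lower a point by involutions for as long as possible and pass to the limit. This limit is discontinuous along rays fixed by two involutions, and sliding down those rays restores continuity.

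A homeomorphism between two cores extends to a conjugacy when it is a similarity in the directions transverse to the points with infinite stabilizer. Conversely, near a point fixed by three involutions, long dihedral words magnify the transverse coordinates. This forces every conjugacy to be a transverse similarity to first order, and the type can be read off from that.

\subsection{Structure of the Paper}
Section~\ref{sec:involutions} collects the basic properties of the involutions. Section~\ref{sec:core} constructs $\rho$, and Section~\ref{sec:fibers} describes its fibers. Section~\ref{sec:comparing} extends maps between cores and completes the proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:linear} and~\ref{sec:classification}.

\section{Tropical Vieta Involutions}\label{sec:involutions}

Write $Sk=Sk(\alpha)$. Let $e_1,\ldots,e_n$ be the standard basis in the coordinates $y$, let $\one=\sum e_k$, and let $|\gamma|$ be the word length of $\gamma\in\Gamma$. The functions $2y_k$ and $\alpha_I+y_I$ are called \emph{monomials}. The function $M_i$ is nondecreasing and does not depend on $y_i$. The first two lemmas adapt arguments of \cite{Jan23}.

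\subsection{Invariant Functions}
For $J\neq\varnothing$, put
\[N_J=\max_{j\in J}\max\{2y_j,M_j\}=\max\{2y_k\ (k\in[n]),\ \alpha_I+y_I\ (I\not\supset J)\},\qquad f_J=\sigma-N_J.\]
Then $Sk=\{f_{[n]}=0\}$.

\begin{lemma}\label{lem:invariants}
The function $f_J$ is $\Gamma_J$-invariant. The projection $Sk\to\R^n/\R\one$ is a piecewise-linear homeomorphism, and $\sigma\geq0$ on $Sk$.
\end{lemma}
\begin{proof}
For $j\in J$ we have $N_J-y_j=\max\{y_j,M_j-y_j,C\}$ with $C$ independent of $y_j$. This expression is $s_j$-invariant. Next, $f_{[n]}$ is a minimum of affine functions, each strictly increasing along $\one$, which gives the second claim. Summing $\sigma\geq2y_k$ over $k$ gives the third.
\end{proof}

\subsection{Ping-pong}
An index $i$ is \emph{descending}, \emph{neutral} or \emph{ascending} at $y$ according as $2y_i-M_i(y)$ is positive, zero or negative. In these three cases $s_i$ lowers, fixes or raises $y_i$. Let $J(y)$ be the set of neutral indices.

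\begin{lemma}\label{lem:pingpong}
\begin{enumerate}[(a)]
\item If $i$ is descending, then $y_i$ is the unique largest coordinate and all other indices are ascending.
\item We have $y_j=\max_ky_k$ for $j\in J(y)$, and $N_L(y)=2\max_ky_k$ for $\varnothing\neq L\subset J(y)$.
\item If $\gamma=s_{i_r}\cdots s_{i_1}$ is reduced and $i_1$ is ascending at $y$, then each letter raises the point to which it is applied. In particular, $\gamma y\geq s_{i_1}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ is descending and $j\neq i$, then $2y_j\leq M_i<2y_i\leq M_j$. This proves (a), and (c) follows by induction. For (b), a neutral $j$ satisfies $2y_j=M_j\geq2y_k$ for all $k\neq j$.
\end{proof}

\subsection{Fixed Rays}
Fix $i\neq j$. We can write
\[M_i=\max\{2y_j,b+y_j,d\},\qquad M_j=\max\{2y_i,a+y_i,d\},\]
where $a,b,d$ depend only on the remaining coordinates and $d\geq2y_k$ for $k\neq i,j$. Put
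\[\theta=\theta_{ij}=\max\{a,b,d/2\},\qquad\mu=\mu_{ij}=N_{\{i,j\}}-y_i-y_j.\]
Both functions are real-valued, continuous and $\Gamma_{\{i,j\}}$-invariant.

\begin{lemma}\label{lem:rays}
\begin{enumerate}[(a)]
\item We have $|y_i-y_j|\leq\mu$ and $\min\{y_i,y_j\}\geq\theta-2\mu$.
\item The three conditions $\mu=0$, $\ y_i=y_j\geq\theta$, and $\{i,j\}\subset J(y)$ are equivalent.
\item If $\mu>0$ and neither $i$ nor $j$ is descending, then $\max\{y_i,y_j\}\leq\theta$.
\item If $J\supset\{i,j\}$, then on $\{\mu=0\}$ the function $f_J$ is constant in the direction $e_i+e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mu=\max\{|y_i-y_j|,\,a-y_j,\,b-y_i,\,d-y_i-y_j\}$. Hence $\max\{y_i,y_j\}\geq\theta-\mu$, and (a) follows. In (b), the first condition implies the second by (a), the second implies the third by the formulas for $M_i$ and $M_j$, and the third implies the first by Lemma~\ref{lem:pingpong}(b).

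For (c), suppose $y_i\geq y_j$ and $y_i>\theta$. Then $2y_i\leq M_i$ forces $y_i=y_j$, so $\mu=0$, a contradiction. For (d), on $\{\mu=0\}$ the function $N_J$ is the maximum of $y_i+y_j$ and of monomials that involve both $y_i$ and $y_j$.
\end{proof}

The fixed set of $\Gamma_{\{i,j\}}$ is therefore a union of \emph{fixed rays} in the direction $e_i+e_j$. The point of such a ray with $y_i=y_j=\theta$ is its \emph{tip}, and the other points are called \emph{sliding}. A sliding point has $J(y)=\{i,j\}$, since its other coordinates are at most $\theta$. By (d), a fixed ray that meets $Sk$ lies in $Sk$.

\section{The Core of the Skeleton}\label{sec:core}

\subsection{Descent}
Let $T\subset Sk$ be the set of points without a descending index. The \emph{descent} of $y\in Sk$ is its forward orbit under the continuous map
\[y\mapsto y-\sum_i(2y_i-M_i(y))^+e_i,\qquad\text{where }t^+=\max\{t,0\}.\]
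This map applies the involution of the descending index if there is one, and fixes $T$. The descent is nonincreasing and $\sigma\geq0$ along it, so it converges to a point $\pi(y)\in T$.

The map $\pi$ is $\Gamma$-invariant, because if $s_iy\neq y$ then one of these points descends to the other. An index that is used infinitely often is neutral at the limit. An infinite descent uses at least two indices infinitely often.

We also use the \emph{$\{i,j\}$-descent}, which stops as soon as neither $i$ nor $j$ is descending. It is finite. Indeed, otherwise its limit would be fixed by $s_i$ and $s_j$, so the invariant function $\mu_{ij}$ would vanish and the initial point would already be fixed.

\begin{definition}
The \emph{core} $\core$ is the set of points of $T$ that are not sliding. Put $\rho(y)=\pi(y)$ if $\pi(y)\in\core$. Otherwise, let $\rho(y)$ be the tip of the fixed ray through $\pi(y)$.
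\end{definition}

Then $\rho\colon Sk\to\core$ is invariant, restricts to the identity on $\core$, and satisfies $\rho(y)\leq y$.

\subsection{Continuity}

\begin{theorem}\label{thm:retraction}
The map $\rho$ is continuous, and $\core$ is closed and polyhedral. Every continuous invariant map $F$ from $Sk$ to a Hausdorff space satisfies $F=F\circ\rho$.
\end{theorem}
\begin{proof}
First let $p\in\core$ and $J=J(p)$. With $J^c=[n]\setminus J$, define
\[\psi=\begin{cases}
\min_{\gamma\in\Gamma_J}\sigma\circ\gamma&(|J|\leq1),\\
y_{J^c}+2\theta_{ij}-4\mu_{ij}&(J=\{i,j\}),\\
(|J|f_J-2y_{J^c})/(|J|-2)&(|J|\geq3).
\end{cases}\]
This function is continuous and $\Gamma_J$-invariant, and it is constant along the fixed rays of pairs in $J$. It satisfies $\psi\leq\sigma$, with equality at $p$. For $|J|=2$ this holds by Lemma~\ref{lem:rays}(a) and because $p$ is a tip. For $|J|\geq3$ it follows by summing the inequalities $\sigma-2y_j\geq f_J$ over $j\in J$, which are equalities at $p$.

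Consequently the compact set $B(y)=\{x\in\R^n:x\leq y,\ \sigma(x)\geq\psi(y)\}$ shrinks to $p$ as $y\to p$. For $y$ close to $p$, every index outside $J$ is ascending throughout $B(y)$. By induction, the descent of $y$ uses only indices in $J$, preserves $\psi$, and stays in $B(y)$. The same is true of the final slide, if there is one. Thus $\rho(y)\in B(y)$, and $\rho$ is continuous at $p$.

Next let $p$ be sliding for the pair $\{i,j\}$, and let $y\to p$. If $\mu(y)=0$, let $y'$ be the tip of the fixed ray through $y$. Otherwise let $y'$ be the end of the $\{i,j\}$-descent of $y$. By Lemma~\ref{lem:rays}, $y'_i$ and $y'_j$ lie in $[\theta(y)-2\mu(y),\theta(y)]$, and the other coordinates are unchanged. So $y'\to\rho(p)$, and $\rho(y)=\rho(y')\to\rho(p)$ by the first case.

Hence $\rho$ is continuous at every point of $T$. For arbitrary $y$, choose an open neighborhood $U$ of $\pi(y)$ on which $\rho$ is close to $\rho(y)$. Some $\gamma y$ lies in $U$, and $\rho$ is equally close to $\rho(y)$ on $\gamma^{-1}U$. This proves continuity. The core is the fixed set of $\rho$, and it is defined by finitely many affine sign conditions.

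Finally, $F=F\circ\pi$ by continuity. By Lemma~\ref{lem:invariants}, a sliding point $p$ is a limit of points $y\in Sk$ with $y_i\neq y_j$. For these, $y'\in\Gamma y$ and $y'\to\rho(p)$. So $F(p)=F(\rho(p))$.
\end{proof}

\section{The Fibers over the Core}\label{sec:fibers}

\subsection{Gasket Cones}
For $|J|\geq3$, the homogeneous action is the tropical action in $|J|$ variables with all $\alpha_I=-\infty$. The preceding sections therefore apply to its skeleton $Sk_J=\{g\in\R^J:\sigma(g)=2\max_Jg_j\}$.

Part (b) of the next lemma is from \cite{Jan23}. Part (c) is known \cite{MN89,KM95,AS13}, and we include a proof.

\begin{lemma}\label{lem:gasket}
Let $|J|\geq3$.
\begin{enumerate}[(a)]
\item A point of $Sk_J$ lies in $G_J$ if and only if its homogeneous descent converges to $t(e_i+e_j)$ for some $t\geq0$ and distinct $i,j\in J$.
\item If $|J|=3$, then $G_J=Sk_J$ is conjugate to the linear model $\R^2/\{\pm1\}$.
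\item If $|J|\geq4$, then $G_J$ has measure zero in $Sk_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The limit lies in the orbit closure and below every point of the orbit. So $g\in G_J$ exactly when the limit is nonnegative. The limit attains its maximum at least twice, and its coordinate sum is twice that maximum. Such a vector is nonnegative exactly when it has the stated form.

(b) The map $\pm(u,v)\mapsto(|u|,|v|,|u+v|)$ is a homeomorphism onto $Sk_J$. Because $|u+v|+|u-v|=2\max\{|u|,|v|\}$, the three involutions correspond to the linear maps sending $(u,v)$ to $(-u-2v,v)$, $(u,-2u-v)$ and $(u,-v)$.

(c) Let $m=|J|$. In the coordinates $z_j=\sigma(g)-2g_j$, the set $Sk_J$ is the union of the orthants $F_i=\{z\geq0,\ z_i=0\}$. For $j\neq i$, the map $s_i$ is linear on $F_j$, given by $g\mapsto g+z_ie_i$. It maps $F_j$ bijectively onto $\{g\in F_i:z_j=\min_{k\neq i}z_k\}$. Up to null sets, $F_{i_0}$ is thus partitioned into the cones $s_{i_0}\cdots s_{i_{r-1}}F_{i_r}$, with consecutive indices distinct. These cones record the first $r+1$ indices of the descent.

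Let $G'$ be the set of points whose descent uses every index infinitely often. Their limit is $0$, so $G'\subset G_J$. By (a), the descent of a point of $G_J\setminus G'$ eventually omits an index $k$ whose limiting coordinate is $0$. The orbit of that point then meets $\{g_k=0\}$. So $G_J\setminus G'$ is null.

Give $F_{i_0}$ the probability density $e^{-\sum z_k}$. Condition on one of the cones and pull back to $F_{i_r}$. The $m-1$ coordinates become independent exponential variables with some rates $c_k>0$. If $c_l$ is the least rate, then $z_l>\sum_{k\neq l}z_k$ has probability
\[\prod_{k\neq l,i_r}\frac{c_k}{c_k+c_l}\geq2^{2-m}.\]
On this event $2g_l=\frac1{m-2}\sum_kz_k-z_l<0$, since $m\geq4$, so the point is not in $G_J$. Hence $G'$ has conditional probability at most $1-2^{2-m}$ in every cone. Membership in $G'$ is determined by the sequence of indices, so these conditional probabilities converge almost everywhere to the indicator of $G'$, by martingale convergence. Therefore $G'$ is null.
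\end{proof}

\subsection{The Fibers}

\begin{lemma}\label{lem:attached}
Let $q\in\core$, and suppose $J=J(q)$ has at least two elements. For $g\in G_J$ and $j\in J$ we have
\[s_j(q+g)=q+s_j*g,\qquad q+g\in Sk,\qquad\rho(q+g)=q.\]
Moreover, a monomial of $M_j$ that attains the maximum at $q+g$ also attains it at $q$.
\end{lemma}
\begin{proof}
Let $\nu=\max_{k\in J\setminus\{j\}}g_k$. One of $g$ and $s_j*g$ has its $j$-th coordinate in $[0,\nu]$, and then has coordinate sum $2\nu$. Thus $\sum_{k\neq j}g_k\leq2\nu$. It follows that each monomial of $M_j$ gains at most $2\nu$ from $q$ to $q+g$. Some monomial $2y_k$ with $k\in J\setminus\{j\}$ is maximal at $q$ and gains exactly $2\nu$. Hence $M_j(q+g)=M_j(q)+2\nu$, which proves the first formula and the last assertion.

By Lemma~\ref{lem:gasket}(a), or directly if $|J|=2$, the orbit closure of $q+g$ contains a point $q+t(e_i+e_k)$ with $t\geq0$ and distinct $i,k\in J$. This point lies on a fixed ray with tip $q$. The other two claims follow, because $f_{[n]}$ and $\rho$ are continuous and invariant.
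\end{proof}

For $J\subset[n]$, put
\[\core_J=\{q\in\core:J(q)\subset J\},\qquad Y_J=\bigcup_{q\in\core_J}\Gamma_J(q+G_{J(q)}).\]
The set $\core_J$ is open in $\core$.

\begin{theorem}\label{thm:fibers}
The set $Y_J$ is open in $Sk$, and $\rho^{-1}(\core_J)$ is the disjoint union of the sets $\gamma Y_J$ with $\gamma\in\Gamma/\Gamma_J$. For $q\in\core$ and $J=J(q)$, the map $\Gamma\times_{\Gamma_J}G_J\to\rho^{-1}(q)$, $(\gamma,g)\mapsto\gamma(q+g)$, is a conjugacy. In particular, the stabilizer of $q$ is $\Gamma_{J(q)}$.
\end{theorem}
\begin{proof}
We first show that $\rho(y)=q$ implies $y\in\Gamma(q+G_{J(q)})$. Let $p=\pi(y)$. Then $p\in q+G_{J(q)}$, which settles the case of a finite descent.

Otherwise, let $L\subset J(p)$ be the set of indices used infinitely often, and let $t=\max_kp_k$. Discard enough initial terms that only indices in $L$ are used. Each remaining term is $p+g$, where $g\in\R^L$ has $g_k>0$ for all $k\in L$. Invariance of $f_L$ gives $N_L(p+g)=2t+\sigma(g)$. A monomial $\alpha_I+y_I$ with $I\not\supset L$, or $2y_k$ with $k\notin L$, is at most $2t$ at $p$ and gains less than $\sigma(g)$. Hence $\sigma(g)=2\max_Lg_k$.

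The descending index $j$ carries the unique largest coordinate, and $g_j=\sum_{k\neq j}g_k$. This forces $|L|\geq3$, so $p$ is not sliding and $p=q$. The next term still has $j$-th coordinate greater than $t$, so $M_j(p+g)>2t+g_j$. Among the monomials of $M_j$, only those of the form $2y_k$ with $k\in L$ can be that large. Therefore the next term is $p+s_j*g$. So the homogeneous descent of $g$ in $\R^{J(q)}$ converges to $0$, and $g\in G_{J(q)}$.

It follows that $\rho^{-1}(\core_J)=\Gamma Y_J$. Now let $y\in Y_J$ and $q=\rho(y)$. Then $y\geq q$ and $y-q\in\R^J$, so for $k\notin J$ we have
\[M_k(y)-2y_k\geq M_k(q)-2q_k>0.\]
If $\gamma$ is reduced and its rightmost letter is $s_k$, then Lemma~\ref{lem:pingpong}(c) gives $(\gamma y)_k-q_k\geq M_k(q)-2q_k$. Every nontrivial coset in $\Gamma/\Gamma_J$ has a representative of this form. Hence the other translates are disjoint from $Y_J$, and $Y_J$ is cut out of $\rho^{-1}(\core_J)$ by the open conditions
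\[y_k-\rho(y)_k<M_k(\rho(y))-2\rho(y)_k\qquad(k\notin J).\]
For $J=J(q)$ we have $Y_J\cap\rho^{-1}(q)=q+G_J$, which gives the statement about the fiber.
\end{proof}

We will use the following \emph{normal form}. Every $y\in Y_J$ can be written as $\gamma(q+g)$, where $q=\rho(y)$, $g\in G_{J(q)}$, and $\gamma\in\Gamma_J$ is trivial or is a reduced word whose rightmost index lies outside $J(q)$. That index is ascending at $q+g$, so each letter of $\gamma$ raises the point to which it is applied.

\subsection{The Proper Part and the Linear Part}
For $|J|\geq2$, let $Z_J$ be the set of points of $Sk$ whose coordinates in $J$ are all equal. Lemma~\ref{lem:invariants} identifies $Z_J$ with a vector space of dimension $n-|J|$. For $|J|=3$, let $E_J$ be the interior in $Z_J$ of the polyhedral set $\{y\in Sk:J(y)=J\}\subset\core$. Put
\[\Omega=\rho^{-1}\{q\in\core:|J(q)|\leq1\},\qquad\Lambda=\bigcup_{|J|=3}\rho^{-1}(E_J).\]

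\begin{theorem}\label{thm:decomposition}
The sets $\Omega$ and $\Lambda$ have the properties stated in Theorem~\ref{thm:A}(b).
\end{theorem}
\begin{proof}
The translates of the open sets $Y_{\{i\}}=\core_{\{i\}}\cup s_i\core_{\{i\}}$ cover $\Omega$, and $\gamma Y_{\{i\}}$ meets $Y_{\{j\}}$ only if $|\gamma|\leq3$. So the action on $\Omega$ is properly discontinuous. A point of $\Omega$ has finite stabilizer, and its orbit is a discrete fiber of $\rho$, which is closed in $Sk$. That orbit therefore tends to infinity. A point outside $\Omega$ has $|J(\pi(y))|\geq2$. It has either an infinite descent or an infinite stabilizer, so its orbit does not tend to infinity.

For $|J|=3$, the map $E_J\times G_J\to Sk$, $(q,g)\mapsto q+g$, is a continuous injection between $(n-1)$-manifolds. By invariance of domain it is an open embedding. Theorem~\ref{thm:fibers} now shows that $\Lambda$ is open and has the stated model.

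The complement of $\Omega\cup\Lambda$ consists of translates of the sets $q+G_J$, $J=J(q)$, in the following three cases.
\begin{itemize}
\item If $|J|=2$, these sets lie in $Z_J$, which has dimension $n-2$.
\item If $|J|=3$ and $q\notin E_J$, they lie in a polyhedral set of dimension at most $(n-4)+2$.
\item If $|J|\geq4$, the linear surjection $\R^n/\R\one\to\R^J/\R\sum_{j\in J}e_j$ sends them into the image of $G_J$, which is null by Lemma~\ref{lem:gasket}(c).
\end{itemize}
The countable group $\Gamma$ acts by piecewise-linear homeomorphisms. So the complement is null, and $\Omega\cup\Lambda$ is dense.
\end{proof}

\section{Comparing Skeletons}\label{sec:comparing}

From now on, primes mark objects attached to a second parameter $\alpha'$.

\subsection{Extension from the Core}
Let $h\colon\core\to\core'$ be a homeomorphism with $J'(hq)=J(q)$ for all $q$, and let $c\colon\core\to(0,\infty)$ be continuous. By Theorem~\ref{thm:fibers}, the formula
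\[H(\gamma(q+g))=\gamma(hq+c(q)g),\qquad g\in G_{J(q)},\]
defines an equivariant bijection $H\colon Sk\to Sk'$. Its \emph{error} is
\[\mathcal E(y)=H(y)-hq-c(q)(y-q),\qquad q=\rho(y).\]

\begin{lemma}\label{lem:extension}
Suppose that $\mathcal E(y)\to0$ as $y\to y_0$, whenever $y_0\in p+G_{J(p)}$ with $p\in\core$ and $|J(p)|\geq2$. Then $H$ is a conjugacy.
\end{lemma}
\begin{proof}
Since $\rho$ is continuous, $H$ is continuous at each such $y_0$. It is continuous on the open set $Y_{\{i\}}$, because it is continuous on the relatively closed subsets $\core_{\{i\}}$ and $s_i\core_{\{i\}}$. By equivariance it is continuous everywhere. By invariance of domain it is a homeomorphism.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
For fixed $n$, the actions on the skeletons $Sk(\alpha)$ fall into finitely many conjugacy classes.
\end{theorem}
\begin{proof}
We may fix the set of $I$ with $\alpha_I\neq-\infty$, so that $\alpha$ ranges over a vector space. Let $\mathcal D$ be the finite set of differences of two functions among $\sigma$ and the finite monomials. Each $\phi\in\mathcal D$ is a linear function $\phi(y;\alpha)$ of the pair $(y,\alpha)$.

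For $\Sigma\subset\mathcal D$, let $V_\Sigma$ be the linear space of those $\alpha$ for which the members of $\Sigma$ have a common zero. Choose such a zero $\xi_\Sigma(\alpha)$ that depends linearly on $\alpha\in V_\Sigma$. Partition the parameter space according to membership in the spaces $V_\Sigma$. There are finitely many parts, and each has finitely many connected components. It suffices to show that $\alpha$ is conjugate to every nearby $\alpha'$ in its own part.

\emph{Construction of $h$.} Affine maps have closed image. So there is $\epsilon>0$ such that $\max_{\phi\in\Sigma}|\phi(y;\alpha)|>2\epsilon$ for all $y$ whenever $\alpha\notin V_\Sigma$. Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $1$ on $[-\epsilon,\epsilon]$ and to $0$ outside $[-2\epsilon,2\epsilon]$. The functions
\[\chi_\Sigma(y)=\prod_{\phi\in\Sigma}\chi(\phi(y;\alpha))\prod_{\phi\notin\Sigma}\bigl(1-\chi(\phi(y;\alpha))\bigr)\]
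form a Lipschitz partition of unity, and $\chi_\Sigma=0$ unless $\alpha\in V_\Sigma$. Put
\[h(y)=y+\sum_{\Sigma:\,\alpha\in V_\Sigma}\chi_\Sigma(y)\,\xi_\Sigma(\alpha'-\alpha).\]
For $\alpha'$ close to $\alpha$, the map $h-\mathrm{id}$ is a contraction, so $h$ is a homeomorphism of $\R^n$. Also $|\phi(hy;\alpha')-\phi(y;\alpha)|<\epsilon$ for all $y$ and $\phi$. If $|\phi(y;\alpha)|\leq\epsilon$, then only sets $\Sigma\ni\phi$ contribute, and
\begin{equation}\label{eqn:exact}
\phi(hy;\alpha')=\phi(y;\alpha).
\end{equation}
Thus $h$ preserves the sign of every $\phi\in\mathcal D$. These signs determine the skeleton, the core and the sets $J(q)$. So $h$ restricts to a homeomorphism $\core\to\core'$ as above, and we take $c=1$.

\emph{The error.} Let $p\in\core$, let $J=J(p)$ have at least two elements, and let $y_0\in p+G_J$. Choose a closed ball $B$ that contains $\{x:\rho(y)\leq x\leq y\}$ for all $y$ near $y_0$. For $q\in\core_J$, put $W_q=\rho^{-1}(q)\cap Y_J\cap B$. By Theorem~\ref{thm:fibers}, $Y_J$ is closed in $\rho^{-1}(\core_J)$. Hence, as $q\to p$, the set $W_q$ lies in arbitrarily small neighborhoods of the compact set $(p+G_J)\cap B$.

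For $j\in J$, call a monomial of $M_j$ \emph{leading} if it is maximal at $p$. Equivalently, its primed version is maximal at $hp$. By Lemma~\ref{lem:attached} and compactness, for $q$ near $p$ only leading monomials attain $M_j$ on $W_q$, and only leading monomials attain $M'_j$ on $W_q+hq-q$.

Let $\phi$ be a leading monomial minus $2y_j$. It vanishes at $p$, so \eqref{eqn:exact} holds at $q$. By linearity, $\phi(x+hq-q;\alpha')=\phi(x;\alpha)$ for all $x$. Therefore
\[s'_j(x+hq-q)=s_jx+hq-q\qquad(x\in W_q,\ j\in J).\]
Write a point $y$ near $y_0$ in normal form $\gamma(q+g)$. All the intermediate points lie in $W_q$, so $H(y)=y+hq-q$. The error vanishes near $y_0$, and Lemma~\ref{lem:extension} applies.
\end{proof}

\section{The Case of Linear Parameters}\label{sec:linear}

\subsection{The Polyhedron}
Let $\alpha$ be linear. Put $\beta_k=2\alpha_k$ and
\[z_k=\sigma-2y_k,\qquad\ell_k=\sigma-y_k-\alpha_k=\tfrac12(z_k+\sigma-\beta_k).\]
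The $z_k$ are linear coordinates on $\R^n$, with $\sum z_k=(n-2)\sigma$. The skeleton is the boundary of
\[P=\{z_k\geq0,\ \ell_k\geq0\ (k\in[n]),\ \sigma\geq\alpha_\varnothing\}.\]
Let $m_i=\sigma-M_i=\min\{z_k,\ell_k\ (k\neq i),\ \sigma-\alpha_\varnothing\}$. The \emph{chord} of $P$ through $y$ in the direction $e_i$ is $y+[-m_i,z_i]e_i$, and
\begin{equation}\label{eqn:chord}
s_iy=y+(z_i-m_i)e_i,\qquad z_i(s_iy)=m_i(y).
\end{equation}
So $s_i$ reflects each chord in its midpoint, and the action depends only on $P$.

On $Sk$ we have $\min\{z_i,\ell_i,m_i\}=0$, and $0\leq m_j\leq\min\{z_i,\ell_i\}$ for $j\neq i$. Hence
\begin{equation}\label{eqn:mzero}
\text{if $i$ is not ascending at $y\in Sk$, then $m_j(y)=0$ for all $j\neq i$.}
\end{equation}
In particular, two indices $i\neq j$ are both neutral exactly when the $\Gamma_{\{i,j\}}$-invariant function $\lambda_{ij}=z_i+z_j$ vanishes.

\begin{lemma}\label{lem:dihedral}
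Suppose that neither $i$ nor $j$ is descending at $q\in Sk$. Then for all $\gamma\in\Gamma_{\{i,j\}}$,
\[\bigl\|\gamma q-q-\tfrac12|\gamma|\lambda_{ij}(q)(e_i+e_j)\bigr\|_\infty\leq2\lambda_{ij}(q).\]
\end{lemma}
\begin{proof}
The letters of $\gamma$ change $y_i$ and $y_j$ alternately. By \eqref{eqn:chord} and \eqref{eqn:mzero}, the first two letters add amounts in $[0,\lambda_{ij}(q)]$, and each letter from the second on makes its own coordinate $z$ vanish. So each letter from the third on adds exactly $\lambda_{ij}(q)$.
\end{proof}

Put $u_k=z_k-(\beta_k-\sigma)^+$ and $\omega(t)=(n-2)t-\sum_k(\beta_k-t)^+$. The function $\omega$ is strictly increasing, and
\begin{equation}\label{eqn:slices}
P=\{u\geq0,\ \sigma\geq\alpha_\varnothing\},\qquad\sum_ku_k=\omega(\sigma).
\end{equation}
The slice $P\cap\{\sigma=t\}$ is nonempty exactly when $t\geq\alpha_\varnothing$ and $\omega(t)\geq0$. This gives the formula \eqref{eqn:delta}.

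For holomorphic parameters $P$ is the orthant $\{z\geq0\}$. For meromorphic parameters $0\notin P$, so $\delta>0$. In that case we replace $\alpha_\varnothing$ by $\delta$ and $\beta_k$ by $\max\{\beta_k,\delta\}$. This changes neither $P$ nor the type. \emph{Meromorphic parameters are normalized in this way from now on.}

\subsection{The Shape of the Core}
Let $\alpha$ be meromorphic. On the orthant without its origin, define
\[R=\max\Bigl\{\frac\delta\sigma,\ \frac{\beta_1}{z_1+\sigma},\ldots,\frac{\beta_n}{z_n+\sigma}\Bigr\}.\]
This function is homogeneous of degree $-1$, and $P=\{R\leq1\}$. The \emph{floor} $\Phi=\{R=1\}$ is the part of $P$ where $\sigma=\delta$ or some $\ell_k=0$. Radial projection is a homeomorphism from $\Phi$ onto the projectivized orthant, a simplex $\Delta$. Let $Q$ be the set of points of $P$ at which at least three of the $z_k$ vanish.

\begin{lemma}\label{lem:stretch}
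We have $\core=(T\cap\Phi)\cup Q$. The map
\[S(q)=q+\sum_k(2m_k(q)-z_k(q))^+e_k\]
is a homeomorphism $\core\to\Phi\cup Q$, and $J(q)=\{k:z_k(Sq)=0\}$. If $|J(p)|\geq2$, then $Sp=p$, and near $p$ only the terms with $k\in J(p)$ contribute to $S$.
\end{lemma}
\begin{proof}
A point of $T\setminus\Phi$ has some $z_i=0$. Then $m_i=0$, so $z_j=0$ for some $j\neq i$. The fixed ray through a point $y\in P$ with $z_i=z_j=0$ is $P\cap(y+\R(e_i+e_j))$. All the other functions defining $P$ increase strictly along it. So $y$ is the tip exactly when $y\in\Phi\cup Q$. This proves the first claim.

Consider a point of $\Phi\cup Q$. If all $m_k$ vanish there, then it lies in $\core$, it is fixed by $S$, and its neutral indices are those with $z_k=0$.

Otherwise some $m_k$ is positive. The point then lies in $\Phi$, so $\ell_k=0$, and its whole $e_k$-chord lies in $\Phi$. On that chord $m_j=0$ and $z_j\geq m_k$ for $j\neq k$. Let $C$ be the length of the chord, and parametrize it without its lower end by $m=m_k\in(0,C]$, so that $z_k=C-m$. The core occupies $(0,C/2]$. The map $S$ acts by $m\mapsto m+(3m-C)^+$, which is a bijection onto $(0,C]$. The index $k$ is neutral exactly at $m=C/2$, that is, when $z_k(Sq)=0$. The other indices are ascending and have $z_j(Sq)>0$.

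Thus $S$ is a continuous bijection between closed subsets of $\R^n$. It is the identity outside a compact set, so it is a homeomorphism. Finally, if $|J(p)|\geq2$, then all $m_k(p)$ vanish, while $z_k(p)>0$ for $k\notin J(p)$.
\end{proof}

\subsection{The Models}
Let $\Delta^*$ be the set of points of $\Delta$ with at most one vanishing coordinate. We use the theorem of Tits and Vinberg \cite{Vin71}, \cite[Appendix~D]{Dav08} in the following form. The space $\Tits_n$ is the quotient of $\Gamma\times\Delta^*$ that identifies $(\gamma,x)$ with $(\gamma s_i,x)$ when $z_i(x)=0$.

\begin{theorem}\label{thm:models}
For linear parameters, the three assertions of Theorem~\ref{thm:B} hold.
\end{theorem}
\begin{proof}
(a) In the holomorphic case, $m_i=\min_{k\neq i}z_k$ on the orthant $P$. So two of the $z_k$ vanish at every point of $T$, and $\Omega=\varnothing$.

In the meromorphic case, $S$ followed by radial projection is a homeomorphism $\core\cap\Omega\to\Delta^*$. It takes the fixed set of $s_i$ to $\{z_i=0\}$. By Theorem~\ref{thm:fibers}, the translates of $\core\cap\Omega$ form a locally finite closed cover of $\Omega$, with the same identifications as in $\Tits_n$.

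(b) The set $\{y\in Sk:J(y)=J\}$ consists of the points of $P$ with $z_j=0$ for $j\in J$ and $z_k>0$ for $k\notin J$. For $n\geq4$ it is nonempty and convex of dimension $n-3$. The projection along $\one$ is linear and injective on its span. So $E_J$ is identified with a nonempty open convex subset of $\R^{n-3}$.

(c) Here $Q=\varnothing$, and $\core$ is homeomorphic to the triangle $\Delta$. In the Klein model, the conjugacy of (a) matches a point $w$ of the ideal triangle with the point $q\in\core$ satisfying
\[[z_1:z_2:z_3](Sq)=[\Re w:1-\Re w:|w|^2-\Re w].\]
The cusp $\infty$ corresponds to the vertex $p$ with $J(p)=\{1,2\}$. Near $p$ the map $S$ preserves $\lambda_{12}$. Hence $\lambda_{12}(q)(\Im w)^2\to c:=z_3(p)>0$ as $\Im w\to\infty$.

Send the point $\pm(t,0)$, $t\geq0$, of the ray at $\infty$ to $p+\frac12ct(e_1+e_2)$. A sequence in $\Hh^2$ converging to $\pm(t,0)$ eventually has the form $\gamma_kw_k$, where $w_k$ lies in the triangle, $\Im w_k\to\infty$, and $\gamma_k\in\Gamma_{\{1,2\}}$. Since $|\Re(\gamma_kw_k)|=|\gamma_k|+O(1)$, we have $|\gamma_k|\lambda_{12}(q_k)\to ct$. Lemma~\ref{lem:dihedral} shows that the extended map is continuous at $\pm(t,0)$.

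Treat the other two vertices symmetrically and extend equivariantly. By Theorem~\ref{thm:fibers}, the result is a continuous bijection $\widehat\Hh\to Sk$. By invariance of domain it is a homeomorphism.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B}(a) fails for nonlinear parameters. Take $n=5$, $\alpha_{\{1,2,3\}}=0$, and all other $\alpha_I=-\infty$. A point of $\core_\varnothing$ has $y_1+y_2+y_3>2\max_ky_k$, with the maximum attained only at indices in $\{4,5\}$. Hence $y_4=-y_5\neq0$. The points $(3,3,3,\pm4,\mp4)$ lie in $\core_\varnothing$, so this set is nonempty and disconnected. It is the quotient of the free part of $\Omega$, whereas the corresponding quotient for $\Tits_n$ is an open simplex.
\end{remark}

\section{Classification of Linear Parameters}\label{sec:classification}

Until Theorem~\ref{thm:classification}, all parameters are linear, meromorphic and normalized, and $n\geq4$.

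Let $B_0$ be the set of inactive indices. Let $B_1,\ldots,B_r$ be the classes of active indices with equal $\beta_j$, in increasing order. If $j$ is active and $\beta_k\geq\beta_j$, then $k$ is active. So the inactive values $\beta_k$ lie strictly below the active ones, and $|B_0\cup B_1|\geq3$ if $r\geq1$. We identify the type with $(B_0;B_1,\ldots,B_r)$.

\subsection{Constructing Conjugacies}
Call $p\in Q$ \emph{special} if $z_j(p)=0$ and $\sigma(p)=\beta_j>\delta$ for some $j$. Such an index $j$ is active, because $z_k(p)=0$ implies $\beta_k\leq\sigma(p)$.

\begin{lemma}\label{lem:criterion}
Let $\kappa\colon P\to P'$ be a homeomorphism with $\kappa(\Phi)=\Phi'$, and let $\hat c\colon P\to(0,\infty)$ be continuous. Suppose that
\begin{enumerate}[(i)]
\item for each $j$, the functions $z_j\circ\kappa$ and $z_j$ have the same zero set, and $z_j\circ\kappa=\hat cz_j$ near it;
\item if $p$ or $\kappa(p)$ is special, then near $p$ the function $\hat c$ is constant and $\kappa(y)=\kappa(p)+\hat c\,(y-p)$.
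\end{enumerate}
Then $Sk$ and $Sk'$ are conjugate.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:extension} with $h=S'^{-1}\circ\kappa\circ S$ and $c=\hat c\circ S$. By Lemma~\ref{lem:stretch}, $J'(hq)=J(q)$. Fix $p\in\core$ such that $J=J(p)$ has at least two elements. Let $y\in Y_J$ have normal form $\gamma(q+g)$, with $q$ near $p$.

Suppose $J=\{i,j\}$. The maps $S$ and $S'$ preserve $\lambda_{ij}$ near $p$ and $hp$, so $\lambda_{ij}(hq)=c(q)\lambda_{ij}(q)$. If $J(q)=J$, then $\mathcal E(y)=0$. Otherwise $g=0$, and Lemma~\ref{lem:dihedral} gives $\|\mathcal E(y)\|_\infty\leq4c(q)\lambda_{ij}(q)$. This tends to $0$ as $q\to p$.

Suppose $|J|\geq3$. We claim that for $q\in\core$ near $p$,
\begin{equation}\label{eqn:conformal}
z_j(hq)=c(q)z_j(q),\qquad m'_j(hq)=c(q)m_j(q)\qquad(j\in J).
\end{equation}

If $q\in T$ has $m_j(q)>0$, then $z_j(q)>0$ and $\ell_j(q)=0$, so $\beta_j=\sigma(q)+z_j(q)>\delta$. For $j\in J$, such points can accumulate at $p$ only if $p$ is special. If neither $p$ nor $\kappa(p)$ is special, then $m_j$ and $m'_j$ therefore vanish on the cores near these points. So $S$ and $S'$ are the identity there, and (i) gives \eqref{eqn:conformal}.

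Otherwise $\kappa$ is a homothety between neighborhoods of $p$ in $P$ and of $\kappa(p)$ in $P'$. For $j\in J$, the $e_j$-chords through nearby points are short, so $\kappa$ maps them onto chords. Thus $\kappa$ multiplies $z_j$ and $m_j$ by $\hat c$. Near $p$, it then maps $\core$ into $\core'$ and satisfies $S'\circ\kappa=\kappa\circ S$. So $h=\kappa$ near $p$, which proves the claim.

Now apply the letters of $\gamma$ successively to $q+g$ and to $hq+c(q)g$. We show by induction that corresponding intermediate points $x,x'$ satisfy $x'-hq=c(q)(x-q)$. Given this relation, \eqref{eqn:conformal} and linearity give $z_j(x')=c(q)z_j(x)$ for $j\in J$. By \eqref{eqn:chord}, it remains to check that $m'_k(x')=c(q)m_k(x)$ for the next letter $s_k$.

For the first letter with $|J(q)|\leq1$, this is \eqref{eqn:conformal}. For the first letter with $|J(q)|\geq2$, both sides vanish, since $z_i(x)=z_i(x')=0$ for some $i\in J(q)$. For later letters both sides vanish by \eqref{eqn:mzero}. Hence $\mathcal E(y)=0$.
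\end{proof}

\begin{proposition}\label{prop:sufficient}
Parameters of the same type give conjugate actions.
\end{proposition}
\begin{proof}
\emph{Truncation.} Choose $\delta'>\delta$ above all inactive values $\beta_k$ and below all active ones. The polyhedron $P'=P\cap\{\sigma\geq\delta'\}$ has $\beta'_k=\max\{\beta_k,\delta'\}$, has the same type as $P$, and satisfies $R'=\max\{R,\delta'/\sigma\}$. Put $\hat c=R'/R$ and $\kappa(y)=\hat c(y)y$. Then $R'\circ\kappa=R$, so $\kappa$ is a homeomorphism $P\to P'$ taking $\Phi$ to $\Phi'$. It satisfies condition (i) of Lemma~\ref{lem:criterion}.

At a special point of $P$ we have $R=1>\delta'/\sigma$, so $\hat c=1$ nearby. Every special point of $P'$ is special for $P$. Thus (ii) holds, and $P$ and $P'$ give conjugate actions.

\emph{Moving the levels.} Now let $\alpha$ and $\alpha'$ have the same type. After truncating both, we may assume that $\omega(\delta)>0$ and $\omega'(\delta')>0$. We may also assume that there are numbers $\delta=b_0<\cdots<b_r$ and $\delta'=b'_0<\cdots<b'_r$ with $\beta_k=b_s$ and $\beta'_k=b'_s$ for $k\in B_s$.

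Let $c_s=\omega'(b'_s)/\omega(b_s)$. Choose an increasing homeomorphism $\varphi\colon[\delta,\infty)\to[\delta',\infty)$ such that $\varphi(b_s+t)=b'_s+c_st$ for all small $t$. Using \eqref{eqn:slices}, define a homeomorphism $\kappa\colon P\to P'$ by
\[\sigma\circ\kappa=\varphi(\sigma),\qquad u'\circ\kappa=\hat c\,u,\qquad\hat c=\frac{\omega'(\varphi(\sigma))}{\omega(\sigma)}.\]
We have $\{z_j=0\}=\{u_j=0,\ \sigma\geq\beta_j\}$ and $\Phi=\{\sigma=\delta\}\cup\bigcup_j\{u_j=0,\ \sigma\leq\beta_j\}$. So $\kappa$ takes these sets to their counterparts in $P'$.

For small $t$, the increment $\omega(b_s+t)-\omega(b_s)$ is a positively homogeneous function of $t$ that depends only on $s$ and the type. Hence $\hat c=c_s$ near the level $\sigma=b_s$. There, with $\sigma=b_s+t$, the difference
\[z_k\circ\kappa-c_sz_k=(\beta'_k-b'_s-c_st)^+-c_s(\beta_k-b_s-t)^+\]
is constant for each $k$. So $\kappa$ is a homothety of ratio $c_s$ near that level. This gives (ii), and it gives (i) at the points with $\sigma=\beta_j$. Where $\sigma>\beta_j$ we have $z_j=u_j$, and (i) holds by the definition of $\kappa$. Lemma~\ref{lem:criterion} completes the proof.
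\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigidity}
Let $H\colon Sk\to Sk'$ be a conjugacy, and let $p\in Sk$ satisfy $z_1=z_2=z_3=0$. Then there is $c>0$ such that
\[z_j(Hy)=cz_j(y)+o(\|y-p\|)\qquad(y\to p,\ j=1,2,3).\]
\end{lemma}
\begin{proof}
We first show that as $y\to p$, uniformly in $\gamma\in\Gamma_{\{1,2\}}$,
\begin{equation}\label{eqn:drift}
\gamma y=p+\tfrac12|\gamma|\lambda_{12}(y)(e_1+e_2)+o(1).
\end{equation}
Write $y=\gamma_0q$, where $q$ is the end of the $\{1,2\}$-descent. Then $\|y-q\|_1=z_3(y)-z_3(q)\leq z_3(y)\to0$. So $|\gamma_0|\lambda_{12}(y)\to0$ by Lemma~\ref{lem:dihedral}. The same lemma applied to $\gamma\gamma_0$ gives \eqref{eqn:drift}.

The point $p'=Hp$ is fixed by $s_1,s_2,s_3$, so \eqref{eqn:drift} also holds at $p'$. Take $t>0$ and any sequence $y^k\to p$ with $\lambda_{12}(y^k)>0$. Choose $\gamma_k\in\Gamma_{\{1,2\}}$ with $|\gamma_k|\lambda_{12}(y^k)\to2t$. Then $\gamma_kHy^k\to H(p+t(e_1+e_2))$. By \eqref{eqn:drift} at $p'$, this limit has the form $p'+t'(e_1+e_2)$, and
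\[\lambda_{12}(Hy^k)/\lambda_{12}(y^k)\to t'/t.\]
The left side does not involve $t$, and the right side does not involve the sequence. So $t'/t$ is a constant $c_{12}$, which is positive because $H$ is injective.

We obtain constants $c_{13}$ and $c_{23}$ in the same way. The point $y=p+\epsilon(e_1+e_3)$ has $\lambda_{12}(y)=2\epsilon$ and $Hy=p'+c_{13}\epsilon(e_1+e_3)$. Letting $\epsilon\to0$ gives $c_{12}=c_{13}$. By symmetry, the three constants have a common value $c$.

Thus $\lambda_{ij}(Hy)=(c+o(1))\lambda_{ij}(y)$ for each pair in $\{1,2,3\}$. This includes the case $\lambda_{ij}(y)=0$, since $H$ preserves fixed sets. The lemma follows from $2z_1=\lambda_{12}+\lambda_{13}-\lambda_{23}$ and its permutations.
\end{proof}

\begin{proposition}\label{prop:necessary}
Parameters with conjugate actions have the same type.
\end{proposition}
\begin{proof}
For $|J|=3$, let $\tau(J)=\{j\in J:\beta_j=\max_{k\in J}\beta_k>\delta\}$. An index is active exactly when it lies in some $\tau(J)$. For active $j$, we have $\beta_k\leq\beta_j$ exactly when $j\in\tau(J)$ for some $J\ni k$. So $\tau$ determines the type. By symmetry, it suffices to show that $1\in\tau(J)$ implies $1\in\tau'(J)$ for $J=\{1,2,3\}$.

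Since $\beta_1>\delta$, we have $\omega(\beta_1)>0$. By \eqref{eqn:slices}, there is $p\in P$ with $\sigma=\beta_1$, $z_1=z_2=z_3=0$, and $u_k>0$ for all $k\geq4$. For small $\epsilon>0$, define $y^\epsilon$ by
\[z_1=\epsilon,\qquad z_2=z_3=3\epsilon,\qquad z_4=z_4(p)-(n+5)\epsilon,\]
with the other coordinates $z_k$ as at $p$. At $y^\epsilon$ we have $\sigma=\beta_1-\epsilon$, $\ell_1=0$ and $\ell_2,\ell_3\geq\epsilon$. The functions $\sigma-\delta$ and $z_k,\ell_k$ for $k\geq4$ stay bounded away from $0$. So $y^\epsilon\in Sk$ and $\epsilon\leq m_1(y^\epsilon)\leq3\epsilon$.

Both $y^\epsilon$ and $s_1y^\epsilon$ therefore lie within $O(\epsilon)$ of $p$ and have $z_1\geq\epsilon$. Let $H$ be a conjugacy. By Lemma~\ref{lem:rigidity}, for small $\epsilon$,
\[z_1(Hy^\epsilon)>0,\qquad m'_1(Hy^\epsilon)=z_1(Hs_1y^\epsilon)>0.\]
As $Hy^\epsilon\in Sk'$, this forces $\ell'_1(Hy^\epsilon)=0$. So $\beta'_1=\sigma(Hy^\epsilon)+z_1(Hy^\epsilon)>\delta'$. In the limit we get $\beta'_1=\sigma(Hp)$. This is at least $\beta'_2$ and $\beta'_3$, because $z_2(Hp)=z_3(Hp)=0$. Hence $1\in\tau'(J)$.
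\end{proof}

\subsection{The Count}

\begin{theorem}\label{thm:classification}
The actions with linear parameters are classified as in Theorem~\ref{thm:C}.
\end{theorem}
\begin{proof}
All holomorphic parameters have the same polyhedron $P$, and hence the same action. This action fixes the origin, whereas a meromorphic action has no global fixed point. For $n=3$ we conclude by Theorem~\ref{thm:B}(c). For $n\geq4$, Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} show that the type is a complete invariant of a meromorphic action.

Consider any ordered partition $(B_0;B_1,\ldots,B_r)$ of $[n]$ in which only $B_0$ may be empty, and in which $|B_0\cup B_1|\geq3$ if $r\geq1$. It occurs as a type: take $\alpha_\varnothing>0$ and $\beta_k=(1+s\epsilon)\alpha_\varnothing$ for $k\in B_s$, with $\epsilon>0$ small and rational. These values can be taken in the value group of $K$, which is divisible.

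Now let $H$ be a homeomorphism between two meromorphic skeletons that is equivariant with respect to an automorphism of $\Gamma$. By Theorem~\ref{thm:decomposition}, $H(\Omega)=\Omega'$. The connected components of the free part of $\Omega$ are the translates of the open simplex $\core_\varnothing$. After composing $H$ with an element of $\Gamma$, we may assume that $H(\core_\varnothing)=\core'_\varnothing$. The generators $s_i$ are the only nontrivial elements that fix a point of the closure of $\core_\varnothing$ in $\Omega$. So the automorphism now permutes the generators.

It remains to count types up to permutations of $[n]$, that is, to count the sequences $(|B_0|;|B_1|,\ldots,|B_r|)$. Without the condition on $B_0\cup B_1$ there are $2^n$ such sequences. Among them, $2^{n-2}$ have $|B_0\cup B_1|=1$, and $2\cdot2^{n-3}$ have $|B_0\cup B_1|=2$. This leaves $2^{n-1}$ meromorphic classes, and the holomorphic class brings the total to $2^{n-1}+1$.
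\end{proof}

\end{document}
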